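\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[prop]{Example}

\numberwithin{equation}{section}

\newcommand{\six}[1]{\mathbf{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Prod}{\mathrm{prod}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Removable pairs of letters in Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy proved that every nonempty trivial word in an Artin--Tits group of dihedral type contains a removable pair of letters. We determine all Artin--Tits groups with this property in a class that includes the spherical, affine and large types. We then show that no effective classification exists in general: the property is undecidable from the Coxeter matrix, even in type FC.
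\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Call a word trivial if it represents~$1$ in the group under consideration. A subword $s^e w t^{-e}$, where $s,t$ are generators and $e=\pm1$, is a {\it removable pair of letters} if it represents the same element as~$w$. For instance, in the braid group $B_3=\langle s,t\,;\,sts=tst\rangle$, the trivial word $stst^{-1}s^{-1}t^{-1}$ begins with the removable pair $stst^{-1}$. We say that a presentation has the {\it pair property} if every nonempty trivial word contains a removable pair.

Removable pairs were introduced by Dehornoy~\cite{Deh} as the algebraic form of disks in braid diagrams. He established the pair property for the Artin--Tits groups of type~$I_2(m)$, and he disproved it for~$B_n$, $n\ge4$, with a word found by a systematic search. This leaves the following problem.

\begin{ques}\label{Q:Main}
Which Artin--Tits presentations have the pair property?
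\end{ques}

Let $S$ be a finite set and let
\begin{equation}\label{E:Pres}
A=\langle S\,;\,\Prod(s,t,m_{s,t})=\Prod(t,s,m_{s,t})\text{ for } m_{s,t}<\infty\rangle,
\end{equation}
where $\Prod(s,t,m)$ is the word $sts\cdots$ of length~$m$, and $m_{s,t}=m_{t,s}\in\{2,3,\dots,\infty\}$ for $s\ne t$. Let $\Gamma$ be the graph on~$S$ in which $s$ and~$t$ are adjacent when $m_{s,t}$ is finite. (This is not the Coxeter graph.) An edge is {\it light} if $m_{s,t}=2$, and {\it heavy} otherwise. A {\it hole} is a chordless cycle of length at least~$4$. Our answer to Question~\ref{Q:Main} consists of two statements.

\begin{prop}\label{P:Cycles}
\textup{(i)} If some cycle of~$\Gamma$ has at most one light edge, then $A$ does not have the pair property.

\textup{(ii)} If every triangle of~$\Gamma$ has at least two light edges and every hole has at least four, then $A$ has the pair property.
\end{prop}

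This gives a complete classification when no $m_{s,t}$ is~$\infty$, and also when no $m_{s,t}$ is~$2$ (Section~\ref{S:Special}). One would like to close the gap between (i) and~(ii) by a criterion valid for all graphs. This turns out to be impossible as soon as ``four'' is replaced with ``three''.

\begin{prop}\label{P:Undec}
No algorithm decides from the matrix $(m_{s,t})$ whether $A$ has the pair property. This remains true if all $m_{s,t}$ lie in $\{2,3,\infty\}$, every triangle of~$\Gamma$ has at least two light edges, and every hole has at least three.
\end{prop}

The groups of Proposition~\ref{P:Undec} are of type FC, since each clique of~$\Gamma$ generates a direct product of copies of $\ZZ$ and~$B_3$. Undecidable problems about Artin--Tits groups are known, such as submonoid membership~\cite{LoS, GNB}. In those problems the input contains words, whereas here it is the matrix alone.

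The pair property should be distinguished from the possibility of reducing words by local moves that do not increase length, a question also raised in~\cite{Deh}. Vernitski~\cite{Ver} showed that Reidemeister moves do not suffice for this in~$B_4$. Blasco-Garc\'ia, Cumplido, Holt, Morris-Wright and Rees~\cite{BCH} gave a rewriting system that never increases length for all diagrams with no subdiagram of type $A_3$ or~$B_3$. By Proposition~\ref{P:Cycles}, many of the latter groups lack the pair property.

The positive result is proved in Section~\ref{S:Clusters}, where a Bass--Serre tree reduces it to Dehornoy's theorem. All our counter-examples are assembled from one family of paths in groups of dihedral type, constructed in Section~\ref{S:Detours}. Sections~\ref{S:Systems} and~\ref{S:Post} combine these two tools to encode Post's correspondence problem.

\section{Labels and coherent paths}\label{S:Labels}

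For $X\subseteq S$, let $A_X$ be the subgroup generated by~$X$. Throughout the paper, bold letters denote sixth powers: $\six s=s^6$. We write $R_X$ for the subgroup generated by the $\six s$ with $s\in X$, and $R$ for~$R_S$. We use the following known results.

\begin{itemize}
\item[(F1)] (Dehornoy \cite{Deh}.) If $S=\{s,t\}$ and $m_{s,t}<\infty$, then $A$ has the pair property.
\item[(F2)] (Van der Lek \cite{Lek}.) The group $A_X$ is the Artin--Tits group of the subgraph induced on~$X$, and $A_X\cap A_Y=A_{X\cap Y}$.
\item[(F3)] (Paris \cite{Par}.) The monoid defined by the presentation~\eqref{E:Pres} embeds in~$A$.
\item[(F4)] (Crisp and Paris \cite{CrP}.) The group $R$ is the right-angled Artin group with generators~$\six s$ and relations $\six s\six t=\six t\six s$ for $m_{s,t}=2$.
\item[(F5)] (Brieskorn and Saito \cite{BrS}.) If $X=\{s,t\}$ is an edge, then conjugation by $\Delta=\Prod(s,t,m_{s,t})$ permutes~$X$. Every element of~$A_X$ can be written both as $p^{-1}q$ and as $q'p'^{-1}$, with $p,q,p',q'$ positive words on~$X$.
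\end{itemize}

We shall also need the equality
\begin{equation}\label{E:Inter}
R\cap A_X=R_X.
\end{equation}
To see it, adjoin a generator~$z$ with $m_{z,s}=2$ for $s\in X$ and $m_{z,s}=\infty$ otherwise. An element of $R\cap A_X$ commutes with~$\six z$. In a right-angled Artin group, the centralizer of a generator is generated by that generator and its neighbours, so (F4) gives~\eqref{E:Inter}.

The next definition imitates the sequence of reflections of a word in a Coxeter group~\cite{Bou}.

\begin{defi}
The {\it label} of an edge $(g,gs)$ of the Cayley graph of~$A$ is $gsg^{-1}$. A letter in a path has the label of the edge it traverses. A path is {\it coherent} if no label is carried both by a positive and by a negative letter.
\end{defi}

\begin{lemm}\label{L:Labels}
A path is coherent if and only if its word contains no removable pair. Hence the pair property means that there is no nonempty coherent loop.
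\end{lemm}

\begin{proof}
If $s^ewt^{-e}$ is read from the vertex~$g$, its end letters have labels $gsg^{-1}$ and $gs^ewtw^{-1}s^{-e}g^{-1}$. These are equal if and only if $wtw^{-1}=s$, that is, if and only if $s^ewt^{-e}=w$ in~$A$.
\end{proof}

A left translation conjugates all labels by the same element, so it preserves coherence. By~(F2), a coherent loop for~$A_X$ is also coherent for~$A$. Labels have exponent sum~$1$. Thus, if $X,Y$ are distinct edges of~$\Gamma$, a label lying in $A_X\cap A_Y$ is a generator belonging to $X\cap Y$.

Finally, observe that a shortest cycle with at most one light edge is chordless. Indeed, a chord divides the cycle into two paths, one of which has only heavy edges, and this path forms a shorter such cycle with the chord.

\section{Clusters in a picture}\label{S:Clusters}

In this section, we assume that every cycle of~$\Gamma$ has at least two light edges. A {\it block} is a connected component of the graph formed by~$S$ and the heavy edges. By our assumption, each block~$T$ induces a tree in~$\Gamma$, and light edges join distinct blocks. For $x\notin T$, put
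$$T(x)=\{s\in T\,;\,m_{s,x}=2\}.$$

Every loop in the Cayley graph has a {\it picture}, namely the dual of a van Kampen diagram~\cite{LyS}. This is a finite graph in a disk, whose arcs are transversely oriented and marked with generators. One reads the word of the loop along the boundary, and a defining relator or its inverse around each inner vertex. The regions correspond to vertices of the Cayley graph, and the arcs to edges. We view a vertex associated with a light edge as a crossing of two arcs.

\begin{defi}
For $T$ a block, a {\it $T$-cluster} is a connected component of the union of the closed arcs marked with elements of~$T$.
\end{defi}

Distinct clusters meet only at crossings. If a cluster does not reach the boundary, erasing it leaves a picture for the same loop. So we always assume that {\it every cluster reaches the boundary}.

\begin{lemm}\label{L:Cluster}
Let $K$ be a $T$-cluster in a picture for a coherent loop, and let $X\subseteq S\setminus T$ be the set of generators marking the arcs that cross~$K$. Then either $T(x)$ is disconnected for some $x\in X$, or $T(x)\cap T(y)$ is empty for two adjacent elements $x,y$ of~$X$.
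\end{lemm}

\begin{proof}
Assume that neither happens. For each label, we orient the edges carrying it either all from $g$ to~$gs$, or all from $gs$ to~$g$. By coherence, this can be done so that the loop only moves forward. All $1$-chains are written with respect to this orientation. Put $P=A_{T\cup X}$. As $K$ is connected, the regions adjacent to~$K$ lie in a single coset of~$P$, and we may assume that this coset is~$P$.

{\it Step 1: a tree.} For each vertex~$s$ and each edge $\{s,t\}$ of~$T$, put
$$X_s=\{x\in X\,;\,s\in T(x)\},\qquad Y_s=\{s\}\cup X_s,\qquad Y_{s,t}=\{s,t\}\cup(X_s\cap X_t).$$
The sets $Y_s$ and $Y_{s,t}$ are indexed by the vertices of the barycentric subdivision of~$T$. Those containing a given element of $T\cup X$ form a nonempty subtree, because each $T(x)$ is nonempty and connected. Every edge of~$\Gamma$ inside $T\cup X$ lies in one of these sets, because $T(x)$ meets $T(y)$ for adjacent $x,y$. By~(F2) and a comparison of presentations, $P$ is the tree product of the groups $A_{Y_s}$ and $A_{Y_{s,t}}$, amalgamated along the groups $A_{Y_s\cap Y_{s,t}}$. Let $\mathcal B$ be the Bass--Serre tree~\cite{Ser}. Its vertices are the cosets $gA_{Y_s}$ and $gA_{Y_{s,t}}$ with $g\in P$, and its edges join $gA_{Y_s}$ to $gA_{Y_{s,t}}$.

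{\it Step 2: a chain.} Consider the edges $(g,gs)$ with $g\in P$ and $s\in T$, and identify $(g,gs)$ with $(gx,gxs)$ for all $x\in A_{X_s}$. Let $E$ be the quotient set. Identified edges have the same label, so their orientations agree. The class of $(g,gs)$ also determines the vertex $gA_{Y_s}$ of~$\mathcal B$, which we call its {\it place}.

For each vertex $v$ of~$\mathcal B$ of the form $hA_{Y_{s,t}}$, fix a representative~$h$, and let $C_v$ be the copy of the Cayley graph of~$A_{\{s,t\}}$ on $hA_{\{s,t\}}$. By~(F2), the edges of~$C_v$ inject in~$E$, so we can regard the $1$-cycles of~$C_v$ as elements of~$\ZZ E$. The places of the edges of~$C_v$ are the neighbours of~$v$. By~(F2) again, the edges of $C_v$ with a given place form one line $g\langle s\rangle$ or $g\langle t\rangle$.

Let $\zeta\in\ZZ E$ be the sum of the edges of the loop that correspond to the boundary points of~$K$. Then $\zeta$ is nonzero and has nonnegative coefficients. It is also the sum, over the inner vertices of~$K$, of the $T$-edges in the boundaries of the associated $2$-cells. A crossing contributes~$0$. Since $A_{Y_{s,t}}=A_{\{s,t\}}\times A_{X_s\cap X_t}$, any other inner vertex contributes a $1$-cycle of some~$C_v$. Hence we have
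\begin{equation}\label{E:Sum}
\zeta=\sum_{v\in V}\zeta_v,\qquad\text{with $V$ finite and $\zeta_v$ a nonzero $1$-cycle of $C_v$}.
\end{equation}

{\it Step 3: removing a leaf.} Among all nonzero nonnegative elements of the form~\eqref{E:Sum}, choose one with $V$ as small as possible. As $\mathcal B$ is a tree, there are $v\in V$ and a neighbour~$\ell$ of~$v$ that separates $v$ from the rest of~$V$. Let $L$ be the line of~$C_v$ with place~$\ell$. The edges of~$C_v$ outside~$L$ belong to no other $C_{v'}$ with $v'\in V$. So $\zeta_v$ coincides with~$\zeta$ on them, and $\zeta_v$ is a sum of loops that only move forward outside~$L$.

By~(F1), $C_v$ contains no nonempty forward loop. So each of these loops meets~$L$, and we cut it at its visits to~$L$. Each piece outside~$L$ is a forward path from a vertex $p$ of~$L$ to a vertex~$p'$ of~$L$. All edges of~$L$ have the same label, hence point the same way, and $p'$ comes strictly after~$p$, since otherwise there would be a forward loop. The line~$L$ supports no nonzero cycle, so the restriction of~$\zeta_v$ to~$L$ is the negative of the sum of the segments $[p,p']$. It is therefore nonpositive and nonzero.

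Thus $\zeta-\zeta_v$ is nonnegative and nonzero on~$L$, vanishes on the rest of~$C_v$, and equals~$\zeta$ elsewhere. This contradicts the minimality of~$V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Cycles}(ii)]
Every chordless cycle has at least two light edges, hence so does every cycle. Suppose that there is a nonempty coherent loop, and apply Lemma~\ref{L:Cluster} to any of its clusters. If $T(x)$ is disconnected, then $x$ and a shortest path in~$T$ joining two components of~$T(x)$ form a hole with two light edges. If $x,y$ are adjacent and $T(x),T(y)$ are nonempty and disjoint, then $x$, $y$ and a shortest path in~$T$ from $T(x)$ to~$T(y)$ form a hole with at most three light edges. Both cases are excluded.
\end{proof}

\section{Detours}\label{S:Detours}

We return to an arbitrary graph~$\Gamma$. The path $\six s^{-i}\six t$ from $\six s^i$ to~$\six t$ uses the label~$s$ negatively. When $\{s,t\}$ is heavy, this can be avoided.

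\begin{lemm}\label{L:Detour}
For each ordered pair $(s,t)$ such that $X=\{s,t\}$ is a heavy edge, there is a subset $\Omega_{s,t}$ of~$A_X$ with the following properties.

\textup{(i)} It contains $s$ and~$t$, and it is invariant under conjugation by~$R_X$.

\textup{(ii)} For every $i\ge1$, there is a path from $\six s^i$ to~$\six t$ in the Cayley graph of~$A_X$ whose positive letters have labels in~$\Omega_{s,t}$ and whose negative letters have labels outside~$\Omega_{s,t}$.
\end{lemm}

\begin{proof}
We use the classical action of a Hecke group on $\RR\cup\{\infty\}$. Put $m=m_{s,t}$, $\theta=\pi/m$ and $\lambda=2\cos\theta\ge1$. Let $J(z)=-1/z$, and set
$$t(z)=z+\lambda,\qquad s(z)=JtJ(z)=z/(1-\lambda z).$$
The map $\rho=Jt$ has order~$m$, and $\Prod(s,t,l)$ acts as $\rho^l$ for even~$l$ and as $\rho^lJ$ for odd~$l$. Conjugation by~$J$ exchanges $s$ and~$t$, so the defining relation holds and $A_X$ acts. Each conjugate of $s$ or~$t$ has a unique fixed point, which is $0$ for~$s$ and $\infty$ for~$t$. By the {\it point} of an edge we mean the fixed point of its label.

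The point of the $l$th edge of the path $\Prod(s,t,m)$ from $1$ to~$\Delta$ is
$$z_l=\rho^l(\infty)=-\frac{\sin(l-1)\theta}{\sin l\theta}=\frac{\sin(l+1)\theta}{\sin l\theta}-\lambda.$$
Thus $z_1,\dots,z_{m-1}$ lie in $[-\lambda,0]$, and $z_m=\infty$. Put $Z=\{z_1,\dots,z_m\}$ and $\Phi=\bigcup_{j\in\ZZ}s^jZ$. We have $s^{-1}Z=J\rho^{-1}Z=JZ=-Z$, because $J(z_l)=-z_{m+1-l}$. Moreover, $s$ maps $[-\infty,0]$ into $[-1/\lambda,0]$, and $s^{-1}$ maps $[0,+\infty]$ into $[0,1/\lambda]$. Hence $\Phi\subseteq B\cup\{\infty\}$, where $B=[-\lambda,\lambda]$.

Let $B'=\{z\,;\,|z|\ge5\lambda\}\cup\{\infty\}$. For $k\ne0$ we have $\six t^kB\subseteq B'$ and $\six s^kB'\subseteq B$. Write a point of $R_X\Phi$ as $gz$, with $z\in\Phi$ and $g$ a word on $\six s^{\pm1},\six t^{\pm1}$ that is as short as possible. If $g$ is nonempty, then it ends with~$\six t^{\pm1}$ and $z\ne\infty$. Its syllables then move $z$ alternately into $B'$ and~$B$. So $R_X\Phi$ is included in $B\cup B'$, and it misses $[2\lambda,3\lambda]$. We define $\Omega_{s,t}$ to be the set of conjugates of $s$ and~$t$ in~$A_X$ whose fixed point lies in~$R_X\Phi$. Then (i) holds.

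For~(ii), put $n=6i$, and let $\delta$ be the path from $s$ to~$\Delta$ given by the last $m-1$ letters of $\Prod(s,t,m)$. Right multiplication by~$\Delta$ takes edges to edges and preserves labels. So $s^{j-1}\delta\Delta^{n-j}$ is a positive path from $s^j\Delta^{n-j}$ to $s^{j-1}\Delta^{n-j+1}$, with points $s^{j-1}z_2,\dots,s^{j-1}z_m$. Starting from~$1$, follow $s^n$, and then these paths for $j=n,\dots,1$. The last edge ends at~$\Delta^n$ and has label~$t$. Removing it, we obtain a positive path~$\gamma$ from $1$ to $x=t^{-1}\Delta^n$, all of whose points lie in $\Phi\cap[-\lambda,0]$. As $n$ is even, $x$ commutes with~$t$.

Now follow $\gamma$ from $s^n$ to~$x$, read $t^3$ to reach $xt^3=t^3x$, follow the translate $t^3\gamma$ backwards to~$t^3$, and read $t^3$ to reach~$\six t$. The positive letters of this path have points in~$\Phi$, and the negative ones have points in $[2\lambda,3\lambda]$.
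\end{proof}

\begin{defi}
The paths of Lemma~\ref{L:Detour} are called {\it $(s,t)$-detours}. For $X$ a heavy edge, an element of~$A_X$ is {\it plain} if it is conjugate under~$R_X$ to a member of~$X$.
\end{defi}

So a detour is coherent, and its negative letters never have plain labels. To compare the labels of two translated detours, we use the following fact.

\begin{lemm}\label{L:Positive}
Let $z\in S$ and $C=\{s\,;\,m_{s,z}=2\}$. If $p,q,p',q'$ are positive words not containing~$z$, and $q\six zp'=p\six zq'$ holds in~$A$, then $p^{-1}q$ lies in~$A_C$.
\end{lemm}

\begin{proof}
Consider the positive words $u_0zu_1z\cdots zu_6$ in which no $u_i$ contains~$z$ and $u_1,\dots,u_5$ are words on~$C$. If $\{s,z\}$ is heavy, such a word contains neither $zsz$ nor $szs$, so the relation for $\{s,z\}$ cannot be applied to it. Every other defining relation preserves both the form of the word and the coset $u_0A_C$. By~(F3), we obtain $qA_C=pA_C$.
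\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Cycles}(i)]
We may assume that the cycle is chordless and, by~(F2), that it is all of~$\Gamma$. Let $s_0,\dots,s_n$ be its vertices, with $n\ge2$, numbered so that each $\{s_i,s_{i+1}\}$ with $i<n$ is heavy. Concatenating detours, we obtain a path~$\gamma$ through $\six s_0,\six s_1,\dots,\six s_n$. A label common to two of these detours is a generator, so it occurs only positively. Hence $\gamma$ is coherent. If $\{s_n,s_0\}$ is heavy, one more detour gives a coherent loop, for the same reason.

Assume now that $\{s_n,s_0\}$ is light, and put $a=s_0$, $c=s_n$ and $g=\six a\six c$. Apply the automorphism $\iota:s\mapsto s^{-1}$ of~$A$ to a detour from $\six s_{i+1}$ to~$\six s_i$, and traverse the result backwards. This gives a path from $\six s_i^{-1}$ to~$\six s_{i+1}^{-1}$. The operation preserves the signs of the letters and changes each label $r$ into $\iota(r)^{-1}$. So the new path is coherent, and its negative letters again have labels that are not plain. Concatenating these paths gives a coherent path~$\gamma'$ from $\six a^{-1}$ to~$\six c^{-1}$. The translate $g\gamma'$ goes from $\six c$ to~$\six a$, so it forms a loop with~$\gamma$.

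To prove that this loop is coherent, it suffices to check the following: if $X,Y$ are heavy edges and two labels $r\in A_X$, $r'\in A_Y$ satisfy $r=gr'g^{-1}$, then $r$ and~$r'$ are plain. Distribute the two commuting factors of~$g$ so as to write $g=g_Xhg_Y$, where $g_X\in R_X$, $g_Y\in R_Y$, and $h$ is the product of the $\six z$ with $z\in\{a,c\}\setminus(X\cup Y)$. Put $x=g_X^{-1}rg_X\in A_X$ and $y=g_Yr'g_Y^{-1}\in A_Y$. We have $xh=hy$, and it is enough to show that $x=y$ and that this element is a generator.

If $h=1$, then $X\cup Y$ contains $a$ and~$c$. Hence $X\ne Y$, and $x=y$ is a generator. Otherwise, by symmetry, $h=\six ah'$ with $a\notin X\cup Y$ and $h'\in\{1,\six c\}$. Write $x=p^{-1}q$ and $y=q'p'^{-1}$ as in~(F5). Then $q\six ah'p'=p\six ah'q'$, and Lemma~\ref{L:Positive} gives $x\in\langle c\rangle$. So $x=c$, and $y=h^{-1}xh=c$.
\end{proof}

\begin{exam}
In small cases the exponents can be lowered. For $m_{s,t}=3$, the word $u(s,t)=ts^2t^2s^{-2}t^{-1}s^{-2}$ leads from $s^2$ to~$t^2$. Its positive letters have points $-1/2,-1,\infty$, and its negative letters have points $1,3/2,2$. Hence, in type~$\widetilde A_2$ with generators $a,b,c$, the word $u(a,b)u(b,c)u(c,a)$ is trivial, has length~$30$, and contains no removable pair.
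\end{exam}

The next lemma allows us to translate detours by arbitrary elements of~$R$. For a heavy edge~$X$, let $X^\perp$ be the set of generators joined by light edges to both members of~$X$.

\begin{lemm}\label{L:Translate}
Assume that every triangle of~$\Gamma$ has at least two light edges. Let $X,Y$ be heavy edges, let $r\in A_X$ be a label that is not plain, and let $g\in R$ satisfy $grg^{-1}\in A_Y$. Then $g\in R_{X\cup X^\perp}$ and $X=Y$.
\end{lemm}

\begin{proof}
The group $R_{X\cup X^\perp}$ acts on~$A_X$ by conjugations from~$R_X$. So we may assume that $g$ is a shortest element of $gR_{X\cup X^\perp}$, and we have to prove $g=1$. Then $X=Y$ will follow, since $r$ is not a generator.

Suppose that a shortest word for~$g^{-1}$ in the generators of~$R$ begins with~$\six z^{\pm1}$. Then $z\notin X\cup X^\perp$, so the assumption on triangles gives $s\in X$ with $m_{s,z}=\infty$. Thus $A$ is the amalgamated product of $A_{S\setminus\{z\}}$ and $A_{S\setminus\{s\}}$ over $A_{S\setminus\{s,z\}}$. In the Bass--Serre tree, let $e$ be the base edge, and let $v$ be its end stabilized by $A_{S\setminus\{z\}}$.

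Cut the word for~$g^{-1}$ into factors $h_1,\dots,h_k$ that alternately involve $\six z$ but not~$\six s$, and $\six s$ but not~$\six z$. These are shortest words in a right-angled Artin group, so, by~\eqref{E:Inter}, none of them lies in $A_{S\setminus\{s,z\}}$. Hence $e,h_1e,h_1h_2e,\dots,g^{-1}e$ is a geodesic starting at~$v$. Now $r$ fixes~$v$. As $Y\ne\{s,z\}$, the element $grg^{-1}$ fixes an end of~$e$, so $r$ also fixes an end of~$g^{-1}e$. Therefore $r$ fixes~$e$, and it lies in $A_{X\setminus\{s\}}$. This makes $r$ a generator, a contradiction.
\end{proof}

\section{Encoding planar constraints}\label{S:Systems}

By Lemma~\ref{L:Cluster}, each cluster of a coherent loop must be crossed by clusters of certain other kinds. We now show that requirements of this sort can be prescribed at will.

\begin{defi}
A {\it system}~$\Sigma$ is a finite simple graph, whose vertices are called {\it colours}, together with three sets $D_1(\tau),D_2(\tau),D_3(\tau)$ of neighbours of each colour~$\tau$, called its {\it demands}.

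A {\it model} of~$\Sigma$ is a nonempty finite family of coloured connected subgraphs of a finite graph embedded in a disk, each containing a vertex on the boundary circle, such that:
\begin{itemize}
\item[(M1)] two distinct members that meet have adjacent colours;
\item[(M2)] for $i=1,2,3$, each member of colour~$\tau$ meets a member whose colour is in~$D_i(\tau)$.
\end{itemize}
A {\it polygonal model} is a nonempty finite family of coloured convex polygons inscribed in a circle, chords being allowed, that satisfies (M1) and~(M2), where in~(M2) the two polygons are required to share a vertex.
\end{defi}

We associate a group $A(\Sigma)$ with a system~$\Sigma$. A {\it gate} is a triple $\alpha=(\tau,i,\epsilon)$, where $\tau$ is a colour, $i\in\{1,\dots,5\}$ is called the level, and $\epsilon$ is a sign. We attach to~$\alpha$ two disjoint sets of gates $L^+(\alpha)$ and $L^-(\alpha)$, which do not depend on~$\epsilon$:
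$$\begin{array}{c|c|c}
\text{level}&L^+(\alpha)&L^-(\alpha)\\ \hline
i\le3&\{(\sigma,5,+)\,;\,\sigma\in D_i(\tau)\}&\{(\sigma,5,-)\,;\,\sigma\in D_i(\tau)\}\\
4&\{(\tau,1,+)\}&\{(\tau,2,-)\}\\
5&\{(\tau,3,+)\}&\{(\tau,4,-)\}
\end{array}$$
For each gate~$\alpha$ we take a set of three generators $T_\alpha=\{a_\alpha,b_\alpha,c_\alpha\}$, with
$$m_{a_\alpha,b_\alpha}=m_{a_\alpha,c_\alpha}=3,\qquad m_{b_\alpha,c_\alpha}=\infty.$$
Let $\alpha\ne\beta$. If their colours are distinct and not adjacent, all entries between $T_\alpha$ and~$T_\beta$ are~$\infty$. Otherwise all these entries are~$2$, with the exceptions
\begin{equation}\label{E:Except}
m_{c_\beta,a_\alpha}=m_{c_\beta,c_\alpha}=\infty\ \text{ if }\beta\in L^+(\alpha),\qquad
m_{c_\beta,b_\alpha}=\infty\ \text{ if }\beta\in L^-(\alpha).
\end{equation}

The blocks are the paths~$T_\alpha$, and every cycle has at least two light edges. We never have both $\beta\in L^+(\alpha)\cup L^-(\alpha)$ and $\alpha\in L^+(\beta)\cup L^-(\beta)$. So the exceptional pairs between two given blocks have a generator in common. For $y\notin T_\alpha$, the set $T_\alpha(y)$ is as follows:
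\begin{equation}\label{E:Fibres}
T_\alpha(y)=\begin{cases}
\{b_\alpha\}&\text{if $y=c_\beta$ with $\beta\in L^+(\alpha)$},\\
\{a_\alpha,c_\alpha\}&\text{if $y=c_\beta$ with $\beta\in L^-(\alpha)$},\\
\emptyset,\ \{a_\alpha,b_\alpha\}\text{ or }T_\alpha&\text{otherwise}.
\end{cases}
\end{equation}
In particular, it is never disconnected.

No hole has exactly two light edges. Indeed, such a hole would consist of two paths lying in two blocks. If one path were a single vertex~$y$, some $T_\alpha(y)$ would be disconnected. Otherwise, the four ends of the paths would give two disjoint exceptional pairs. So $A(\Sigma)$ belongs to the class described in Proposition~\ref{P:Undec}.

\begin{lemm}\label{L:ToModel}
If $A(\Sigma)$ has a nonempty coherent loop, then $\Sigma$ has a model.
\end{lemm}

\begin{proof}
Take a picture for the loop, and give each $T_\alpha$-cluster the colour and the level of~$\alpha$. By Lemma~\ref{L:Cluster} and~\eqref{E:Fibres}, each $T_\alpha$-cluster is crossed by a $T_\beta$-cluster with $\beta\in L^+(\alpha)$ and by a $T_\gamma$-cluster with $\gamma\in L^-(\alpha)$. In particular, clusters of level~$5$ exist.

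For each colour~$\tau$, consider the union of the clusters of colour~$\tau$. Take as members of colour~$\tau$ those of its components that contain a cluster of level~$5$. They reach the boundary and satisfy~(M1). Each of them contains clusters of levels $3$ and~$4$, hence also of levels $1$ and~$2$. A cluster of colour~$\tau$ and level $i\le3$ is crossed by a cluster of level~$5$ with colour in~$D_i(\tau)$. This gives~(M2).
\end{proof}

\begin{lemm}\label{L:FromModel}
If $\Sigma$ has a polygonal model, then $A(\Sigma)$ has a nonempty coherent loop.
\end{lemm}

\begin{proof}
{\it Step 1: a relation in~$R$.} Consider all pairs $(K,\alpha)$ in which $K$ is a polygon and $\alpha$ is a gate of the same colour. For each one, choose a polygon~$K'$, a common vertex of $K$ and~$K'$, and gates $\beta\in L^+(\alpha)$, $\gamma\in L^-(\alpha)$ having the colour of~$K'$. For levels $1,2,3$ this is possible by~(M2), and for levels $4,5$ we take $K'=K$. We say that $(K',\beta)$ and $(K',\gamma)$ {\it supply} $(K,\alpha)$. If $(K,\alpha)$ itself supplies $j\ge0$ pairs, we place at the chosen vertex the factor
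\begin{equation}\label{E:Factor}
\six a_\alpha^{-j}\,\six a_\beta\,\six a_\gamma.
\end{equation}
Multiply these factors in the order of the circle, taking those at the same vertex in any order.

The product is~$1$. Indeed, match the $j$ letters $\six a_\alpha^{-1}$ of $(K,\alpha)$ with the letters~$\six a_\alpha$ in the $j$ factors that it supplies. Two such matched letters sit at vertices of~$K$. If two matched pairs of letters alternate in the product, then their polygons meet. Their colours are then equal or adjacent, so the letters commute. Hence a matched pair at minimal distance can be cancelled, and we conclude by induction.

{\it Step 2: a loop.} In~\eqref{E:Factor}, write $a,b$ for $a_\alpha,b_\alpha$. The table shows that no exception occurs between $T_\beta$ and~$T_\gamma$, so these two sets commute elementwise. Also $c_\beta$ commutes with~$b$, $c_\gamma$ commutes with~$a$, and $a_\beta$ commutes with both. Therefore \eqref{E:Factor} is equal to
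\begin{equation}\label{E:Gadget}
(\six a^{-j-1}\six b)\ \six c_\beta\ (\six b^{-1}\six a)\ \six c_\gamma\ (\six a^{-1}\six b)\ (\six c_\beta^{-1}\six a_\beta)\ (\six b^{-1}\six a)\ (\six c_\gamma^{-1}\six a_\gamma).
\end{equation}
Substitute \eqref{E:Gadget} for each factor, and read the resulting loop from~$1$. Each bracket has the form $(\six s^{-i}\six t)$ with $\{s,t\}$ heavy and $i\ge1$. It leads from $g\six s^i$ to~$g\six t$ for some $g\in R$. We call $g$ its {\it corner} and $(s,t)$ its {\it direction}. Replace every bracket with the translate by its corner of the corresponding $(s,t)$-detour.

An edge $\{a_\alpha,c_\alpha\}$ only occurs with direction $(c_\alpha,a_\alpha)$. An edge $\{a_\alpha,b_\alpha\}$ occurs with both directions, but the corner tells them apart. Indeed, by~(F4), there is a homomorphism $\chi_\alpha:R\to\ZZ/2$ that maps $\six c_\delta$ to~$1$ for $\delta\in L^+(\alpha)\cup L^-(\alpha)$, and all other generators to~$0$. It vanishes on all factors~\eqref{E:Factor}. So \eqref{E:Gadget} shows that it takes the value~$0$ at corners of direction $(a_\alpha,b_\alpha)$, and the value~$1$ at corners of direction $(b_\alpha,a_\alpha)$.

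{\it Step 3: coherence.} A negative letter of the new loop has a label $grg^{-1}$, where $g$ is a corner of some direction $(s,t)$ and $r\in A_{\{s,t\}}\setminus\Omega_{s,t}$. In particular, $r$ is not plain. A positive letter has a label $g'r'g'^{-1}$ with $g'\in R$ and $r'\in\Omega_{s',t'}$. Here either $g'$ is a corner of direction $(s',t')$, or the letter lies outside the brackets, in which case $r'$ is some~$c_\delta$ and we take $(s',t')=(c_\delta,a_\delta)$.

Suppose that the two labels are equal, and put $X=\{s,t\}$. Lemma~\ref{L:Translate} gives $\{s',t'\}=X$ and $g'^{-1}g\in R_{X\cup X^\perp}$. So $r'$ is conjugate to~$r$ under~$R_X$, and it lies outside~$\Omega_{s,t}$. This forces $(s',t')=(t,s)$. Hence $X$ is some $\{a_\alpha,b_\alpha\}$, and $\chi_\alpha(g)\ne\chi_\alpha(g')$. But $\chi_\alpha$ vanishes on $R_{X\cup X^\perp}$ by~\eqref{E:Except}, a contradiction.
\end{proof}

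\section{Post's correspondence problem}\label{S:Post}

An instance of Post's problem is a finite family $(u_i,v_i)_{i\in I}$ of pairs of nonempty words over an alphabet~$F$, which we take disjoint from~$I$. A solution is a nonempty sequence of indices with $u_{i_1}\cdots u_{i_k}=v_{i_1}\cdots v_{i_k}$. The existence of a solution is undecidable~\cite{Pos}. As in the classical argument about intersections of context-free languages~\cite{BPS}, we check a solution with two families of nested chords. A model has no prescribed beginning or end, so we repeat the check three times around the circle.

Let $U_i$ and~$V_i$ be obtained from the words $iu_i$ and~$iv_i$ by replacing each letter~$x$ with two new letters~$x'x''$. The letters coming from~$I$ form the first {\it page}, and those coming from~$F$ form the second. The instance has a solution if and only if some nonempty product $U$ of the~$U_i$ and some nonempty product $V$ of the~$V_i$ have the same projection on each page. These projections never contain two equal consecutive letters.

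For $\pi\in\{0,\dots,5\}$, let $W_{\pi,i}$ be $U_i$ if $\pi$ is even, and the mirror image of~$V_i$ if $\pi$ is odd. A {\it state} is a triple $(\pi,i,p)$, where $p$ is a position in~$W_{\pi,i}$. Its {\it parity} is that of~$\pi$, and its {\it round} is $k=\lfloor\pi/2\rfloor$. Its {\it tag} is the pair $(k,x)$, where $x$ is the letter at position~$p$. The {\it transitions} lead from $(\pi,i,p)$ to $(\pi,i,p+1)$ or, if $p$ is the last position, to all states $(\pi,j,1)$ and $(\pi+1\bmod6,j,1)$.

We define a system~$\Sigma$ whose colours are the states, the transitions and the tags. A transition is adjacent to its two states. A tag is adjacent to the states that carry it. Two tags are adjacent if they have the same round and different pages. There are no other adjacencies. The demands are the following, the last one being repeated when only two are listed:
\begin{itemize}
\item a state demands a transition leaving it, a transition entering it, and its tag;
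\item a transition demands its initial state, and its final state;
\item a tag demands an even state carrying it, and an odd state carrying it.
\end{itemize}

\begin{lemm}\label{L:Solution}
If the instance has a solution, then $\Sigma$ has a polygonal model.
\end{lemm}

\begin{proof}
Take $U,V$ as above, and a closed walk through the states that spells, in each of the three rounds, $U$ followed by the mirror image of~$V$. For each state visited, in order, mark three consecutive points on the circle, and colour their triangle with this state. Join the third point of each triangle to the first point of the next one by a chord, coloured with the transition. In each round and for each page, join the middle points belonging to the $l$th letters of the projections of $U$ and~$V$, for every~$l$. Colour these chords with the common tag of their ends. Those of one round and one page are nested, and those of different rounds are disjoint. So (M1) and~(M2) hold.
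\end{proof}

\begin{lemm}\label{L:Extract}
If $\Sigma$ has a model, then the instance has a solution.
\end{lemm}

\begin{proof}
Call a member of the model a {\it node}, a {\it link} or a {\it wire} according to whether its colour is a state, a transition or a tag. By~(M2), nodes exist. By~(M1), nodes are pairwise disjoint, links are pairwise disjoint, and no link meets a wire. Say that two disjoint subsets of the circle {\it interleave} if some four points in cyclic order belong alternately to one and to the other. The only topological fact we use is that the boundary points of two disjoint connected subgraphs do not interleave.

{\it Step 1: stations.} Let $\Theta$ be the union of the nodes and the links. Paint each vertex of a node with the state of that node. Then, in each link, delete the vertices that belong to nodes, and paint each remaining component with the state of one deleted vertex adjacent to it in the link. A link of colour $q\to q'$ now has only vertices painted $q$ or~$q'$. A {\it station} of state~$q$ is a component of the subgraph of~$\Theta$ induced on the vertices painted~$q$. Stations are pairwise disjoint and each contains a node. So we can represent each station by one of its boundary points. We cut the circle to order the stations linearly.

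Draw an arrow $y\to y'$ if an edge of~$\Theta$ joins the stations $y$ and~$y'$, and there is a transition from the state of~$y$ to that of~$y'$. Two arrows with four distinct ends do not interleave. Every station~$y$ has an outgoing arrow. Indeed, a node in~$y$ meets a link of some colour $q\to q'$, where $q$ is the state of~$y$. This link meets a node of colour~$q'$, and we can follow it from~$y$ to the first vertex painted~$q'$. In the same way, every station has an incoming arrow.

{\it Step 2: an innermost cycle.} The {\it span} of a set of stations is the smallest interval containing it. Choose a simple directed cycle~$C$ whose span is minimal for inclusion and, among those with this span, whose length~$n$ is maximal. The cycle passes through all positions of some~$W_{\pi,i}$, so it carries at least four distinct tags, and $n\ge4$. Its arrows do not interleave. So, after reversing the order if necessary, it has the form $y_1\to\dots\to y_n\to y_1$ with $y_1<\dots<y_n$.

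We claim that no other station lies in the span of~$C$. Suppose $y_i<y<y_{i+1}$. An arrow with one end strictly between $y_i$ and~$y_{i+1}$ has its other end in $[y_i,y_{i+1}]$, and this interval contains no directed cycle. Following arrows forwards and backwards from~$y$, we therefore obtain a directed path through~$y$, with ends in $\{y_i,y_{i+1}\}$ and all other stations strictly between them. As the interval contains no directed cycle, this path is simple and goes from $y_i$ to~$y_{i+1}$. Inserting it in~$C$ contradicts the maximality of~$n$.

{\it Step 3: nets.} For each tag, the components of the union of all wires and stations with this tag are called {\it nets}. A wire only meets stations with its own tag. So a net contains every station that it meets, and two distinct nets are disjoint unless they have the same round and different pages. By~(M2), every net contains stations of both parities.

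Suppose that a net contains a station of~$C$ but neither $y_1$ nor~$y_n$. It is disjoint from the union of $y_1$, $y_n$ and an edge of~$\Theta$ joining them. So all its stations lie between $y_1$ and~$y_n$, and hence they belong to~$C$. Such a net exists, since $C$ carries at least four tags. It follows that $C$ contains both parities. As a transition either keeps $\pi$ or increases it by~$1$ modulo~$6$, the cycle~$C$ passes through all three rounds.

{\it Step 4: an isolated round.} A {\it run} is a maximal interval of $y_1,\dots,y_n$ on which the round is constant. Take the union of the nets that contain a station of~$C$, and add an edge of~$\Theta$ joining each two consecutive stations of a run. Call the components of this graph {\it bundles}. Each bundle has a single round, and each run lies in one bundle. As there are three rounds, some bundle contains neither $y_1$ nor~$y_n$. By Step~3, all stations of such a bundle belong to~$C$. Choose one, $G$, with minimal span.

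Suppose that $G$ contains two runs. Then a station of another round lies between them. Its bundle is disjoint from~$G$, so the stations of that bundle lie strictly inside the span of~$G$. This contradicts minimality. Hence the stations of~$G$ form a single run. This run contains neither $y_1$ nor~$y_n$, so it spells a nonempty product $U$ of the~$U_i$, followed by the mirror image of a nonempty product $V$ of the~$V_i$.

{\it Step 5: reading the solution.} Fix a page. The nets partition the stations of the run belonging to this page into classes that do not interleave. Each class carries a single letter, and it meets both the part spelling~$U$ and the part spelling the mirror image of~$V$. Let $N,N'$ be distinct classes. If a station of~$N$ precedes a station of~$N'$ in the first part, then all stations of~$N'$ precede all those of~$N$ in the second part. In turn, all stations of~$N$ precede all those of~$N'$ in the first part. So the classes cut the projections of $U$ and~$V$ into intervals, which occur in the same order. Each interval has length~$1$, because consecutive letters of a projection are distinct. Thus $U$ and~$V$ have the same projection on each page.
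\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Undec}]
From an instance of Post's problem we can compute~$\Sigma$ and the matrix of~$A(\Sigma)$, which belongs to the stated class. If the instance has a solution, then $A(\Sigma)$ has a nonempty coherent loop by Lemmas~\ref{L:Solution} and~\ref{L:FromModel}. The converse follows from Lemmas~\ref{L:ToModel} and~\ref{L:Extract}. So, by Lemma~\ref{L:Labels}, $A(\Sigma)$ has the pair property if and only if the instance has no solution.
\end{proof}

\section{Special cases}\label{S:Special}

Proposition~\ref{P:Cycles} settles Question~\ref{Q:Main} whenever no hole has exactly two or three light edges. In that case, the pair property holds if and only if every cycle has at least two light edges. Here is what this gives for the usual families.

\begin{prop}\label{P:Special}
\textup{(i)} If $\Gamma$ is chordal, then $A$ has the pair property if and only if every triangle has at most one heavy edge.

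\textup{(ii)} If all $m_{s,t}$ are finite, then $A$ has the pair property if and only if every irreducible component has rank at most~$2$.

\textup{(iii)} If $A$ is of large type, that is, if $m_{s,t}\ge3$ for all $s\ne t$, then $A$ has the pair property if and only if $\Gamma$ is a forest.

\textup{(iv)} If the heavy edges connect~$S$, then $A$ has the pair property if and only if $\Gamma$ is a tree.
\end{prop}

\begin{proof}
A chordal graph has no hole, which gives~(i). In~(ii) the graph is complete, so the condition of~(i) says that the heavy edges are pairwise disjoint. In (iii) and~(iv), if $\Gamma$ has a cycle, then it has one with at most one light edge, and Proposition~\ref{P:Cycles}(i) applies. Otherwise Proposition~\ref{P:Cycles}(ii) applies.
\end{proof}

In particular, the pair property fails in every irreducible spherical or affine type of rank at least~$3$.

By~(F2), the pair property passes to induced subgraphs, so it is characterized by a list of forbidden induced subgraphs. Proposition~\ref{P:Undec} shows that no such list is finite, or even decidable. Our reduction uses holes with exactly three light edges. We have not determined whether the problem becomes decidable when these are excluded but holes with two light edges are allowed.

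\end{document}
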